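\documentclass[a4paper, oneside, 10pt, reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\title{The Ornstein-Weiss lemma without quasi-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\Int}{int}

\begin{document}

\begin{abstract}
Hauser and Schneider proved the Ornstein-Weiss lemma for all amenable
unimodular locally compact groups by refining the theory of quasi-tilings. We
give a one-page proof of their theorem that uses no tiling of any kind. The
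limit is written down in advance, and convergence follows from one inequality,
obtained by removing random translates of a single set. An example on the real
line shows that the monotonicity hypothesis cannot be dropped. We also give
short proofs of their topological Ollagnier lemma, of the vanishing of naive
entropy, and of the fact that Ornstein-Weiss entropy is well defined.
\end{abstract}

\maketitle

\section{Introduction}

The entropy of a measure preserving transformation, in the sense of Kolmogorov
and Sinai, is built from limits that exist by Fekete's lemma on subadditive
sequences. For actions of amenable discrete groups this role is taken over by
the Ornstein-Weiss lemma, which underlies the definitions of topological entropy
and mean dimension as well (see, e.g., \cite{OW87,Gro99,LW00}).

For a non-discrete group one can sometimes reduce to the discrete case, by means
of a uniform lattice or a cut and project scheme \cite{Hau21}. T.\ Hauser and
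F.\ M.\ Schneider \cite{HS25} developed an entropy theory that needs no such
structure. It rests on their extension of the Ornstein-Weiss lemma to all
amenable unimodular locally compact groups \cite[Theorem~4.8]{HS25}. The aim of
this note is a short proof of that theorem.

To state it, fix a Haar measure $\theta$ on a unimodular locally compact group
$G$. Write $\mathcal{K}(G)$ for the collection of compact subsets of $G$ and
$\mathcal{N}(G)$ for the collection of compact identity neighbourhoods. A net
$(A_i)_{i\in I}$ in $\mathcal{K}(G)$ is \emph{van Hove} if $\theta(A_i)>0$
eventually and $\theta(\partial_K A_i)/\theta(A_i)\to 0$ for all
$K\in\mathcal{K}(G)$, where
$\partial_K A\defeq KA\cap K\overline{G\setminus A}$.

\begin{introtheorem}[Ornstein-Weiss lemma; Theorem \ref{the:OW}]
Suppose that $G$ is an amenable unimodular locally compact group and that
$f\colon\mathcal{K}(G)\to\mathbb{R}$ is monotone, right-invariant and
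subadditive. Then every van Hove net $(A_i)_{i\in I}$ in $G$ satisfies
\[
\lim_{i\in I}\frac{f(A_i)}{\theta(A_i)}
\,=\,\inf_{K\in\mathcal{N}(G)}\ \sup_{\emptyset\neq B\in\mathcal{K}(G)}
\frac{f(B)}{\theta(KB)}\,<\,\infty .
\]
In particular, the limit is the same for all van Hove nets.
\end{introtheorem}

The earlier proofs known to us, including those for discrete groups
\cite{Gro99,LW00,Kri07,CCK14}, follow the quasi-tiling method of D.\ Ornstein
and B.\ Weiss \cite{OW87}. Almost disjoint translates of one set are only
guaranteed to fill a small part of a large set. One therefore chooses many
shapes, each very invariant with respect to the smaller ones, fills with them in
turn, and shows by induction that the unfilled part stays almost invariant. In
\cite[Section~4]{HS25} this takes five lemmas and a quasi-tiling proposition,
which must also control the boundary of the final remainder.

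Our proof makes no attempt to leave a small remainder. Let $\lambda$ be the
right-hand side of the formula above and let $\ell$ be the limit inferior of
$f(A_i)/\theta(A_i)$. By its definition, $\lambda$ controls $f$ on \emph{all}
compact sets, so a remainder can be estimated whether or not it is almost
invariant. Translates of one set $A_i$, placed at random with density $s$, miss
the proportion $e^{-s}$ of the space. This leads to
\[
\lambda\,\leq\, s\ell+e^{-s}\lambda ,
\]
and $s\to0$ gives $\lambda\leq\ell$. There are no almost disjoint families, no
hierarchy of shapes and no induction.

The ingredients have precedents. Covering by random translates and treating the
uncovered part separately is the method of C.\ A.\ Rogers \cite{Rog57}, and
Poisson distributed translates of F\o lner sets were used by E.\ Lindenstrauss
\cite{Lin01}. The closest work is that of Y.\ Qu, B.\ Liang and G.\ Zhang
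\cite{QLZ26} on countable discrete groups. In that setting their Corollary~3.3
is the non-trivial half of the above formula for the limit. Their proof of a
fibre formula for mean dimension \cite[Theorem~1.4]{QLZ26} uses it to absorb the
remainder of a partial covering, much as we do. However, they derive this
corollary from the Ornstein-Weiss lemma and the quasi-tiling theorem. Our point
is that the order can be reversed: if the formula is taken as a definition, the
Ornstein-Weiss lemma comes out as the conclusion.

It is asked in the introduction of \cite{HS25} whether monotonicity can be
omitted from the theorem, as it can for discrete groups. Example
\ref{exa:monotone} shows that it cannot.

The last two sections are not needed for the theorem above. They give direct
proofs of the results of \cite{HS25} that compare two notions of
measure-theoretic entropy. Section \ref{sec:Oll} treats the topological
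Ollagnier lemma. In Section \ref{sec:entropy} we obtain the following without
passing to a topological model; the definitions are recalled there.

\begin{introtheorem}[Corollary \ref{cor:naive} and Theorem \ref{the:entropy}]
Consider a measure preserving action of a topological group $G$ on a probability
space. If $G$ has an infinite precompact subset, then the naive entropy is $0$.
If $G$ is amenable, unimodular and locally compact, then all van Hove nets and
all Delone sets give the same Ornstein-Weiss entropy.
\end{introtheorem}

We do not revisit the applications in \cite{HS25} to topological pressure,
Goodwyn's theorem and uniform lattices.

\section{Preliminaries}

\subsection{General notation}
Topological groups are Hausdorff, and $e_G$ is the neutral element of $G$. No
countability assumptions are made. We write $\mathcal{F}(G)$ for the collection
of finite subsets of $G$ and $\mathcal{F}_+(G)$ for the non-empty ones. A Haar
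measure of a unimodular group is invariant under left translations, right
translations and inversion. Products of Haar measures are understood as Radon
products, so that Fubini's theorem holds for bounded Borel functions on products
of compact sets \cite[Section~7.4]{Fol99}.

\subsection{van Hove nets}
Let $G$ be a unimodular locally compact group, $K\in\mathcal{N}(G)$ and
$A\in\mathcal{K}(G)$. The \emph{$K$-interior} of $A$ is
\[
\Int_K A\,\defeq\, G\setminus K\overline{G\setminus A}.
\]
It is open, since the product of a compact set and a closed set is closed. We
have $\partial_K A=KA\setminus\Int_K A$, and $e_G\in K$ gives
$\Int_K A\subseteq A\subseteq KA$. Hence every van Hove net $(A_i)_{i\in I}$
satisfies
\begin{equation}\label{eq:vanHove}
\lim_{i\in I}\frac{\theta(\Int_K A_i)}{\theta(A_i)}
\,=\,\lim_{i\in I}\frac{\theta(KA_i)}{\theta(A_i)}\,=\,1 .
\end{equation}

\subsection{Properties of set functions}
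A real function $f$ on $\mathcal{K}(G)$ or on $\mathcal{F}(G)$ is
\begin{itemize}
\item[---] \emph{monotone} if $A\subseteq B$ implies $f(A)\leq f(B)$,
\item[---] \emph{right-invariant} if $f(Ag)=f(A)$ for all $A$ and all $g\in G$,
\item[---] \emph{subadditive} if $f(\emptyset)=0$ and
$f(A\cup B)\leq f(A)+f(B)$ for all $A$ and $B$.
\end{itemize}
A monotone subadditive function is non-negative.

\section{The Ornstein-Weiss lemma}\label{sec:OW}

In this section $G$ is a unimodular locally compact group and
$f\colon\mathcal{K}(G)\to\mathbb{R}$ is monotone, right-invariant and
subadditive.

\subsection{On thickenings}
For $K\in\mathcal{N}(G)$ we put
\[
c(K)\,\defeq\,\sup_{\emptyset\neq B\in\mathcal{K}(G)}\frac{f(B)}{\theta(KB)},
\qquad\text{and we let}\qquad
\lambda\,\defeq\,\inf_{K\in\mathcal{N}(G)}c(K).
\]
These numbers are finite by the usual comparison of packings and coverings,
often called Ruzsa's covering lemma. This is the one step that we share with the
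proof of Hauser and Schneider (cf.\ \cite[Lemma~4.7]{HS25}).

\begin{lemma}\label{lem:finite}
For every $K\in\mathcal{N}(G)$ we have $c(K)\leq f(K^{-1}K)/\theta(K)<\infty$.
\end{lemma}

\begin{proof}
Let $B\subseteq G$ be compact and non-empty. If $F\subseteq B$ is finite and
$(Kg)_{g\in F}$ is disjoint, then $|F|\leq\theta(KB)/\theta(K)$. Take such an
$F$ of largest cardinality. For each $b\in B$ the set $Kb$ meets $KF$, so
$B\subseteq K^{-1}KF$. Thus
$f(B)\leq|F|f(K^{-1}K)\leq\theta(KB)f(K^{-1}K)/\theta(K)$.
\end{proof}

\subsection{On random translates}
The next inequality replaces the quasi-tiling theory.

\begin{proposition}\label{pro:key}
Let $K\in\mathcal{N}(G)$ and $A\in\mathcal{K}(G)$ with $\theta(\Int_K A)>0$.
Then, for every $s>0$,
\[
\lambda\,\leq\, s\,\frac{f(A)}{\theta(\Int_K A)}+e^{-s}c(K).
\]
\end{proposition}

\begin{proof}
Put $T\defeq\Int_K A$ and $L\defeq K\cup A^{-1}K\in\mathcal{N}(G)$. We show that
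the right-hand side bounds $c(L)$. Let $B\subseteq G$ be compact and non-empty.

For $n\geq0$ and $g_1,\dots,g_n\in G$, the set $B$ is covered by
$Ag_1,\dots,Ag_n$ and the compact set
$R\defeq B\cap\bigcap_{j}\bigl(\overline{G\setminus A}\bigr)g_j$. By the
definition of $T$ we have $KR\subseteq KB\setminus\bigcup_j Tg_j$. Since
$f(R)\leq c(K)\theta(KR)$, it follows that
\begin{equation}\label{eq:cover}
f(B)\,\leq\, nf(A)+c(K)\,
\theta\!\left(KB\setminus\bigcup\nolimits_{j=1}^n Tg_j\right).
\end{equation}

Now choose $g_1,\dots,g_n$ independently according to normalized Haar measure on
$LB$. A point $x\in KB$ lies in $Tg_j$ if and only if $g_j\in T^{-1}x$. As
$T^{-1}x\subseteq A^{-1}KB\subseteq LB$ and $G$ is unimodular, this has
probability $p\defeq\theta(T)/\theta(LB)\in(0,1]$. So $x$ avoids all the sets
$Tg_j$ with probability $(1-p)^n$. Taking expectations in \eqref{eq:cover}, we
get from Fubini's theorem and $KB\subseteq LB$ that
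\[
f(B)\,\leq\, nf(A)+(1-p)^n\,c(K)\,\theta(LB)\qquad(n=0,1,2,\dots).
\]

Finally, average these inequalities with the Poisson weights $e^{-m}m^n/n!$,
where $m\defeq s/p$. The mean of $n$ is $m=s\,\theta(LB)/\theta(T)$, and the
mean of $(1-p)^n$ is $e^{-mp}=e^{-s}$. Hence
\[
\frac{f(B)}{\theta(LB)}\,\leq\, s\,\frac{f(A)}{\theta(T)}+e^{-s}c(K).\qedhere
\]
\end{proof}

\subsection{A proof of the Ornstein-Weiss lemma}
Amenability enters only through the existence of a van Hove net.

\begin{theorem}[Ornstein-Weiss lemma]\label{the:OW}
Every van Hove net $(A_i)_{i\in I}$ in $G$ satisfies
\[
\lim_{i\in I}\frac{f(A_i)}{\theta(A_i)}\,=\,\lambda\,<\,\infty .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:finite}, $\lambda$ is finite. For each $K\in\mathcal{N}(G)$ we
have $f(A_i)\leq c(K)\theta(KA_i)$. So \eqref{eq:vanHove} shows that
$\limsup_{i}f(A_i)/\theta(A_i)$ is at most $c(K)$, and hence at most $\lambda$.

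Let $\ell\defeq\liminf_i f(A_i)/\theta(A_i)$. Proposition \ref{pro:key}, applied
to the sets $A_i$, and \eqref{eq:vanHove} give $\lambda\leq s\ell+e^{-s}c(K)$
for all $K\in\mathcal{N}(G)$ and $s>0$. Taking the infimum over $K$ and
rearranging, we find
\[
\frac{1-e^{-s}}{s}\,\lambda\,\leq\,\ell .
\]
Letting $s\to0$ yields $\lambda\leq\ell$.
\end{proof}

\begin{remark}
If $G$ has a van Hove net $(A_i)_{i\in I}$, then $\lambda$ also equals
\[
\sigma\,\defeq\,\sup_{M\in\mathcal{N}(G)}\
\inf_{B\in\mathcal{K}(G),\,\theta(B)>0}\frac{f(MB)}{\theta(B)} .
\]
For countable discrete groups this is proved with quasi-tilings, and without
assuming monotonicity, in \cite[Theorem~1.2]{QLZ26}; see also \cite{CV26}. In
our setting, $f(MA_i)\leq c(K)\theta(KMA_i)$ and \eqref{eq:vanHove} give
$\sigma\leq\lambda$. Conversely, if the interior of $M$ contains $K^{-1}$, then
$B\subseteq\Int_K(MB)$ for every compact $B$. Proposition \ref{pro:key} with
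$A=MB$ thus gives $\lambda\leq s\sigma+e^{-s}c(K)$, and $\lambda\leq\sigma$
follows as above.
\end{remark}

We close this section by showing that the theorem fails without monotonicity.

\begin{example}\label{exa:monotone}
Let $A\subseteq\mathbb{R}$ be compact. Say that two points of $A$ belong to the
same \emph{cluster} if they are joined by a finite sequence in $A$ with steps of
length at most $1$. As $A$ is bounded, it has finitely many clusters. Let $A^*$
be the union of its finite clusters and put $h(A)\defeq|A^*|$. Then $h$ is
real-valued, non-negative and translation invariant. The cluster of a point can
only grow when the set grows, so $(A\cup B)^*\subseteq A^*\cup B^*$, and $h$ is
subadditive.

For $n\geq1$ let $A_n\defeq[0,n]\cup E_n$, where $E_n\subseteq[n+2,n+3]$ is any
finite set. If $K\subseteq[-r,r]$, then
$\partial_K A_n\subseteq[-r,r]\cup[n-r,n+3+r]$, so $(A_n)$ is van Hove. However,
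for Lebesgue measure $\theta$ we have $h(A_n)/\theta(A_n)=|E_n|/n$, which can be
made to oscillate or to tend to any value in $[0,\infty]$.
\end{example}

\section{The Ollagnier lemma}\label{sec:Oll}

Let $G$ be a topological group. We first recall the notions used in
\cite[Theorem~3.4]{HS25}. A net $(F_i)_{i\in I}$ in $\mathcal{F}_+(G)$ is a
\emph{thin F\o lner net} if the following holds for each $g\in G$, each identity
neighbourhood $U$ and each $\delta>0$. For all sufficiently large $i$ there are
$D\subseteq F_i$ with $|D|\geq(1-\delta)|F_i|$ and an injection
$\phi\colon D\to F_i$ with $\phi(x)\in Ugx$ for all $x\in D$. This is the
matching condition of \cite{ST18,HS25}, with $\phi(x)\in F_i$ matched to
$gx\in gF_i$.

For $E\in\mathcal{F}(G)$, let $U[E]$ consist of the images of all injections
$\psi\colon E\to G$ with $\psi(g)\in Ug$ for $g\in E$. A function
$f\colon\mathcal{F}(G)\to\mathbb{R}_{\geq0}$ is \emph{continuous} if for all $E$
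and $\epsilon>0$ there is an identity neighbourhood $U$ with
$|f-f(E)|\leq\epsilon$ on $U[E]$. It \emph{satisfies Shearer's inequality} if
$kf(F)\leq\sum_j f(C_j)$ whenever a finite family $(C_j)_j$ of subsets of $F$
covers each point of $F$ at least $k\geq1$ times.

The proof below adapts the counting argument for discrete groups (see
\cite{Oll85} and \cite[Proposition~3.3]{DFR16}). It treats discrete and
non-discrete groups at once.

\begin{theorem}[Ollagnier lemma]\label{the:Oll}
Suppose that $f\colon\mathcal{F}(G)\to\mathbb{R}_{\geq0}$ is continuous, is
right-invariant and satisfies Shearer's inequality. Then every thin F\o lner net
$(F_i)_{i\in I}$ in $G$ satisfies
\[
\lim_{i\in I}\frac{f(F_i)}{|F_i|}\,=\,\inf_{E\in\mathcal{F}_+(G)}\frac{f(E)}{|E|}.
\]
\end{theorem}

\begin{proof}
Fix $E\in\mathcal{F}_+(G)$. It suffices to show
$\limsup_i f(F_i)/|F_i|\leq f(E)/|E|$. Given $\epsilon>0$, choose an identity
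neighbourhood $U$ such that $(Ug)_{g\in E}$ is disjoint and
$f\leq f(E)+\epsilon$ on $U[E]$. Apply the thin F\o lner property to each
$g\in E$ with $\delta=\epsilon/|E|$ and intersect the domains. For large $i$ and
$F\defeq F_i$, this gives $D\subseteq F$ with $|D|\geq(1-\epsilon)|F|$ and
injections $\phi_g\colon D\to F$ with $\phi_g(x)\in Ugx$.

For $x\in D$ let $C_x\defeq\{\phi_g(x)\mid g\in E\}\subseteq F$. Then
$|C_x|=|E|$ and $C_xx^{-1}\in U[E]$, so $f(C_x)\leq f(E)+\epsilon$. As the maps
$\phi_g$ are injective, no point of $F$ lies in $C_x$ for more than $|E|$ values
of $x$. By adding $|E|(|F|-|D|)$ singletons we can therefore cover every point
of $F$ exactly $|E|$ times. Shearer's inequality gives
\[
|E|f(F)\,\leq\,|D|\,(f(E)+\epsilon)+|E|\,(|F|-|D|)\,f(\{e_G\}).
\]
Hence $f(F)/|F|\leq(f(E)+\epsilon)/|E|+\epsilon f(\{e_G\})$, and we let
$\epsilon\to0$.
\end{proof}

\section{Entropy}\label{sec:entropy}

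Let $\pi$ be a \emph{measure preserving action} of a topological group $G$ on a
probability space $(X,\mu)$. As in \cite{HS25}, this includes the requirement
that $\mu(M\triangle g.M)\to0$ as $g\to e_G$ for every measurable $M$. The
letter $\alpha$ always denotes a finite measurable partition of $X$. We put
$\alpha_g\defeq\{g^{-1}.M\mid M\in\alpha\}$ and
$\alpha_F\defeq\bigvee_{g\in F}\alpha_g$, so that $(\alpha_E)_F=\alpha_{EF}$. We
use the elementary rules for Shannon entropy $H_\mu$ and conditional entropy
\cite[Section~4.3]{Wal82}. The following lemma takes the place of the
topological models of \cite[Section~5]{HS25}.

\begin{lemma}\label{lem:near}
For every $\alpha$ and $\epsilon>0$ there is an open symmetric identity
neighbourhood $U$ such that all $F,F'\in\mathcal{F}(G)$ with $F\subseteq UF'$
satisfy
\[
H_\mu(\alpha_F)\,\leq\, H_\mu(\alpha_{F'})+\epsilon|F| .
\]
\end{lemma}

\begin{proof}
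As $u\to e_G$ we have $\mu(u^{-1}.M\cap N)\to\mu(M\cap N)$ for $M,N\in\alpha$,
and so $H_\mu(\alpha_u|\alpha)=H_\mu(\alpha_u\vee\alpha)-H_\mu(\alpha)\to0$.
Choose $U$ with $H_\mu(\alpha_u|\alpha)\leq\epsilon$ for all $u\in U$. If
$g=ug'$ with $u\in U$ and $g'\in F'$, then
\[
H_\mu(\alpha_g|\alpha_{F'})\,\leq\, H_\mu(\alpha_{ug'}|\alpha_{g'})
\,=\,H_\mu(\alpha_u|\alpha)\,\leq\,\epsilon .
\]
Now use
$H_\mu(\alpha_F)\leq H_\mu(\alpha_{F'})+\sum_{g\in F}H_\mu(\alpha_g|\alpha_{F'})$.
\end{proof}

\subsection{Naive entropy and Ollagnier entropy}
The \emph{naive entropy} of $\pi$ is
\[
\operatorname{E}^{(nv)}_\mu(\pi)\,\defeq\,
\sup_\alpha\inf_{F\in\mathcal{F}_+(G)}\frac{H_\mu(\alpha_F)}{|F|}.
\]
The \emph{Ollagnier entropy} is obtained by replacing the infimum with the limit
along a thin F\o lner net, if $G$ has one. The two agree by Theorem
\ref{the:Oll}, because $F\mapsto H_\mu(\alpha_F)$ is right-invariant, is
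continuous by Lemma \ref{lem:near}, and satisfies Shearer's inequality (see,
e.g., \cite{DFR16}).

A set $P\subseteq G$ is \emph{precompact} if for each identity neighbourhood $U$
there is a finite set $F'$ with $P\subseteq UF'$. A non-discrete group that is
locally compact or metrizable has an infinite precompact subset, namely a
compact identity neighbourhood or an injective convergent sequence.

\begin{corollary}\label{cor:naive}
If $G$ has an infinite precompact subset $P$, then
$\operatorname{E}^{(nv)}_\mu(\pi)=0$.
\end{corollary}

\begin{proof}
Given $\alpha$ and $\epsilon>0$, take $U$ from Lemma \ref{lem:near} and a finite
set $F'$ with $P\subseteq UF'$. Every non-empty finite $F\subseteq P$ satisfies
$H_\mu(\alpha_F)/|F|\leq H_\mu(\alpha_{F'})/|F|+\epsilon$, and $|F|$ can be
arbitrarily large.
\end{proof}

\subsection{Ornstein-Weiss entropy}
Now let $G$ be amenable, unimodular and locally compact. We call
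$\omega\subseteq G$ a \emph{Delone set} if there are $K,V\in\mathcal{N}(G)$ such
that $K\omega=G$ and $(Vg)_{g\in\omega}$ is disjoint. (The definition in
\cite{HS25} is written with the sets $gV$, but the independence proof given
there uses the sets $Vg$. The two conditions agree if $G$ is abelian or $\omega$
is a subgroup.) For a van Hove net $\mathcal{A}=(A_i)_{i\in I}$ and a Delone set
$\omega$, the \emph{Ornstein-Weiss entropy} is
\[
\operatorname{E}^{(OW)}_{\mu,\mathcal{A},\omega}(\pi)\,\defeq\,
\sup_\alpha\limsup_{i\in I}\frac{H_\mu(\alpha_{A_i\cap\omega})}{\theta(A_i)} .
\]

To remove $\omega$ from this expression we allow all finite sets, at a price of
$\epsilon>0$ per point. For $A\in\mathcal{K}(G)$ let
\[
f_{\alpha,\epsilon}(A)\,\defeq\,
\sup\{H_\mu(\alpha_F)-\epsilon|F|\mid F\subseteq A\text{ finite}\}.
\]
With $U$ as in Lemma \ref{lem:near} we have
\begin{equation}\label{eq:net}
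f_{\alpha,\epsilon}(A)\,\leq\, H_\mu(\alpha_{F'})
\qquad\text{whenever $F'$ is finite and $A\subseteq UF'$.}
\end{equation}
In particular, $f_{\alpha,\epsilon}$ is real-valued. It is clearly monotone and
right-invariant. Splitting $F\subseteq A\cup B$ into $F\cap A$ and
$F\setminus A$ shows that it is subadditive. Let $\lambda(\alpha,\epsilon)$ be
the limit that Theorem \ref{the:OW} assigns to it.

\begin{theorem}\label{the:entropy}
Every van Hove net $\mathcal{A}$ and every Delone set $\omega$ satisfy
\[
\operatorname{E}^{(OW)}_{\mu,\mathcal{A},\omega}(\pi)
\,=\,\sup_{\alpha}\,\sup_{\epsilon>0}\,\lambda(\alpha,\epsilon).
\]
In particular, the left-hand side depends neither on $\mathcal{A}$ nor on
$\omega$.
\end{theorem}

\begin{proof}
Take $K$ and $V$ as in the definition of a Delone set and put
$F_i\defeq A_i\cap\omega$. Fix $\alpha$ and $\epsilon$, and write
$f\defeq f_{\alpha,\epsilon}$. We have $|F_i|\leq\theta(VA_i)/\theta(V)$ and
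$H_\mu(\alpha_{F_i})\leq f(A_i)+\epsilon|F_i|$. By \eqref{eq:vanHove},
\[
\limsup_{i\in I}\frac{H_\mu(\alpha_{F_i})}{\theta(A_i)}
\,\leq\,\lambda(\alpha,\epsilon)+\frac{\epsilon}{\theta(V)} .
\]
As $\epsilon$ can be arbitrarily small, this proves the inequality $\leq$.

For the converse, take $U$ as in \eqref{eq:net} and a finite set $E$ with
$K\subseteq UE$. Any $x\in\Int_K A_i$ can be written as $kw$ with $k\in K$ and
$w\in\omega$, and then $w\in A_i$ by the definition of the $K$-interior. Hence
$A_i\subseteq KF_i\cup\partial_K A_i$. Since $KF_i\subseteq UEF_i$ and
$K\partial_K A_i\subseteq\partial_{KK}A_i$, we infer from \eqref{eq:net} that
\[
f(A_i)\,\leq\, f(KF_i)+f(\partial_K A_i)
\,\leq\, H_\mu\bigl((\alpha_E)_{F_i}\bigr)+c(K)\,\theta(\partial_{KK}A_i),
\]
where $c(K)$ is the finite constant of Lemma \ref{lem:finite} for $f$. Dividing
by $\theta(A_i)$ and using the van Hove property, we conclude that
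\[
\lambda(\alpha,\epsilon)\,\leq\,
\liminf_{i\in I}\frac{H_\mu\bigl((\alpha_E)_{F_i}\bigr)}{\theta(A_i)}
\,\leq\,\operatorname{E}^{(OW)}_{\mu,\mathcal{A},\omega}(\pi).\qedhere
\]
\end{proof}

\end{document}
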